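# Cascade Frank-Wolfe: The Full-Gradient Rate with Logarithmic Batches and a Matching Lower Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

The Frank-Wolfe (FW) method minimizes an average of $n$ smooth convex functions to accuracy $\varepsilon$ in $O(1/\varepsilon)$ iterations, each using $n$ component gradients. The best known stochastic version, Sarah Frank-Wolfe, needs $\tilde O(n+\sqrt n/\varepsilon)$ component gradients in total. We remove the factor $\sqrt n$. Our method keeps the classical FW update, evaluates $O(\log n)$ component gradients per iteration, uses no problem constants, and converges in $\tilde O(n+1/\varepsilon)$ iterations. We also prove that this complexity is optimal, up to logarithms, among all randomized methods that are not told the norm in which the problem is smooth. Under mean-square smoothness alone, the same lower bound shows that the factor $\sqrt n$ is necessary for such methods. The technique also gives an $\tilde O(1/\varepsilon)$ sample complexity under interpolation and a linear rate on polytopes.

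## 1 Introduction

Many learning tasks with sparsity, low-rank or combinatorial structure take the form

$$\min_{x\in\mathcal X\subset\mathbb R^d} f(x)=\frac1n\sum_{i=1}^n f_i(x),\tag{1}$$

where $n$ is large and $\mathcal X$ is convex and compact. We access the objective through a stochastic first-order oracle (SFO), which evaluates one gradient $\nabla f_i$. We access the set through a linear minimization oracle (LMO). The method of Frank and Wolfe (1956) and its stochastic versions iterate

$$s^k\in\arg\min_{s\in\mathcal X}\langle g^k,s\rangle,\qquad x^{k+1}=x^k+\eta_k(s^k-x^k),\tag{2}$$

where $g^k$ equals or approximates $\nabla f(x^k)$. This update needs neither projections nor a norm, and its step sizes can be fixed in advance.

When projections are available, variance reduction makes stochastic gradients essentially as good as exact ones: the iteration count grows by an additive $\tilde O(n)$, while each iteration becomes $n$ times cheaper. No such result is known for (2). Négiar et al. (2020) describe finding one as an important open problem. Beznosikov, Dobre and Gidel (2024) reduced the multiplicative loss from $n$ to $\sqrt n$, and asked whether FW-type methods can go as far as the accelerated complexity $\tilde O(n+\sqrt{n/\varepsilon})$. This leaves two questions:

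> *1. Can a small-batch Frank-Wolfe method match the rate of the full-gradient method?*
>
> *2. What is the smallest number of gradients that a method of this type can use?*

**Table 1.** Projection-free methods for (1) with smooth convex components and a Euclidean norm. Logarithms and problem constants are omitted. "Norm-free" means that the method does not use the norm (Section 4.2).

| Reference | SFO | LMO | Small batches? | Norm-free? |
|---|---|---|---|---|
| Frank and Wolfe (1956) | $n/\varepsilon$ | $1/\varepsilon$ | ✗ | ✓ |
| Lan and Zhou (2016) | $n/\sqrt\varepsilon$ | $1/\varepsilon$ | ✗ | ✗ |
| Hazan and Luo (2016), SVRF | $n+1/\varepsilon^2$ | $1/\varepsilon$ | ✗ | ✓ |
| Hazan and Luo (2016), STORC | $n+1/\varepsilon^{3/2}$ | $1/\varepsilon$ | ✗ | ✗ |
| Négiar et al. (2020), Lu and Freund (2021); linear models | $n/\varepsilon$ | $n/\varepsilon$ | ✓ | ✓ |
| Wei et al. (2021) | $n+\sqrt{n/\varepsilon}$ | $\min\{1/\varepsilon^2,n/\varepsilon\}$ | ✗ | ✗ |
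| Beznosikov et al. (2024), batch $\sqrt n$ | $n+\sqrt n/\varepsilon$ | $\sqrt n+1/\varepsilon$ | ✗ | ✓ |
| Beznosikov et al. (2024), batch $1$ | $n+\sqrt n/\varepsilon$ | $n+\sqrt n/\varepsilon$ | ✓ | ✓ |
| **Corollary 4.3** | $n+1/\varepsilon$ | $n+1/\varepsilon$ | ✓ | ✓ |
| **Corollary 4.4** | $n+1/\varepsilon$ | $1/\varepsilon$ | if $1/\varepsilon\gtrsim n$ | ✓ |
| **Lower bound, Corollary 4.6** | $n+1/\varepsilon$ | | any | ✓ |

## 2 Related Works and Our Contributions

Hazan and Luo (2016) combined (2) with the SVRG estimator of Johnson and Zhang (2013). Yurtsever et al. (2019) used the SPIDER estimator of Fang et al. (2018). The closest work is Sarah Frank-Wolfe (Beznosikov et al., 2024), whose analysis was extended to many estimators by Nazykov et al. (2024). Xiong and Freund (2022) reduce the dependence on $n$ by using Hessians of the losses.

Gradient sliding (Lan and Zhou, 2016; Hazan and Luo, 2016; Wei et al., 2021) takes a different route. It runs an accelerated projected method and approximates each Euclidean projection by LMO calls. Such methods need the norm and the problem constants. The method of Wei et al. uses fewer gradients than ours when $\varepsilon\ll1/n$, but about $n$ times more LMO calls.

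Estimators built on several time scales are known. They appear in nested variance reduction (Zhou et al., 2018) and in the binary-tree FW method that Asi et al. (2021) designed for private optimization. We borrow that architecture. What is new is a bound on the movement of FW iterates, and the random choice of reference points that lets us use it.

Our contributions are as follows.

• **The full-gradient rate.** With convex components, we attain the classical error $O(LD^2/K)$ after $K$ iterations using $O(n\log K+K\log^2K)$ component gradients. Among the methods in Table 1, the best total of SFO and LMO calls was $\tilde O(n+\min\{\sqrt n/\varepsilon,\varepsilon^{-3/2}\})$. Ours is $\tilde O(n+1/\varepsilon)$.

• **Small batches and small memory.** One version evaluates $O(\log n)$ component gradients in every iteration, including the first, and stores $O(\log n)$ vectors. Its guarantee holds for all norms at once.

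• **A matching lower bound.** A norm-free method needs $\Omega(n+LD^2/\varepsilon)$ gradients, even with complete knowledge of $\mathcal X$. Under mean-square smoothness it needs $\Omega(n+\sqrt n\bar LD^2/\varepsilon)$. For norm-free methods, this answers the acceleration question of Beznosikov et al. in the negative.

• **Expectations and polytopes.** We obtain a rate that depends on the noise only at the optimum, and a linearly convergent pairwise method on polytopes.

## 3 Notation and Assumptions

Let $\|\cdot\|$ be any norm on $\mathbb R^d$ and $\|\cdot\|_*$ its dual. A function is $L$-smooth if its gradient is $L$-Lipschitz from $\|\cdot\|$ to $\|\cdot\|_*$. We assume $n\ge2$, write $x^*$ for a solution of (1), and put $f^*=f(x^*)$. The Bregman divergence and the FW gap are

$$B(x,y)=f(x)-f(y)-\langle\nabla f(y),x-y\rangle,\qquad \operatorname{gap}(x)=\max_{s\in\mathcal X}\langle\nabla f(x),x-s\rangle.$$

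For convex $f$ we have $f(x)-f^*\le\operatorname{gap}(x)$. The symbols $O$ and $\Omega$ hide universal constants only.

**Assumption 3.1.** The set $\mathcal X$ is convex and compact, with diameter at most $D$.

**Assumption 3.2.** The function $f$ is convex and $L$-smooth on $\mathcal X$. There is $\Lambda\ge0$ such that, for all $x,y\in\mathcal X$,

$$\frac1n\sum_{i=1}^n\|\nabla f_i(x)-\nabla f_i(y)\|_*^2\le2L\,B(x,y)+\Lambda^2\|x-y\|^2.\tag{3}$$

This covers two standard settings.

- *Convex components.* If every $f_i$ is convex and $L$-smooth on $\mathbb R^d$, then (3) holds with $\Lambda=0$, by Lemma A.2. Least squares and logistic regression are examples.
- *Mean-square smoothness.* If $f$ is convex and the left side of (3) is at most $\bar L^2\|x-y\|^2$, we can take $L=\Lambda=\bar L$. The assumptions of Beznosikov et al. (2024) imply this with $\bar L^2=\frac1n\sum_iL_i^2$, where $L_i$ is the smoothness constant of $f_i$. Their proofs use the $L_i$ only through this inequality.

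**Assumption 3.3.** There is $\kappa\ge1$ such that every square-integrable martingale difference sequence in $\mathbb R^d$ satisfies $\mathbb E\|\sum_t\xi_t\|_*^2\le\kappa\sum_t\mathbb E\|\xi_t\|_*^2$.

Every Euclidean (inner-product) norm has $\kappa=1$. The $\ell_1$ norm and the nuclear norm have $\kappa=O(\log 2d)$ (Juditsky and Nemirovski, 2008).

## 4 Main Part

### 4.1 The full-gradient rate with Cascade Frank-Wolfe

The method rests on the following fact about (2). It holds for arbitrary vectors $g^k$ and step sizes $\eta_k\in(0,1]$. Put

$$\gamma_k=\operatorname{gap}(x^k),\qquad\delta_k=2D\|g^k-\nabla f(x^k)\|_*.$$

**Lemma 4.1.** *Under Assumptions 3.1 and 3.2, for all $k$ and all $u\le t$,*

$$f(x^{k+1})\le f(x^k)-\eta_k\gamma_k+\eta_k\delta_k+\tfrac12\eta_k^2LD^2,\tag{4}$$

$$B(x^t,x^u)\le\sum_{j=u}^{t-1}\eta_j\left(\gamma_u+\delta_j+\tfrac12\eta_jLD^2\right),\qquad\|x^t-x^u\|\le D\sum_{j=u}^{t-1}\eta_j.\tag{5}$$

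The proof is in Section B.1. Inequality (4) is standard; the first inequality in (5) is the one we exploit. Suppose that the step size is $\eta$ and that the gap and the errors are of order $\eta LD^2$. After $m$ steps, smoothness bounds the divergence by order $m^2\eta^2LD^2$, whereas (5) gives order $m\eta^2LD^2$. By (3) with $\Lambda=0$, the change of the gradient over $m$ steps can then be estimated from about $m$ samples instead of $m^2$. Each time scale therefore costs about one sample per iteration.

There are two obstacles. Inequality (5) needs a small gap at the earlier point, and FW controls the gap only on average. We therefore choose reference points at random. Inequality (5) also contains the very errors that we want to bound. Proposition B.1 closes this loop.

Fix integers $J,b\ge1$ and put $M=2^J$. At each level $\ell=0,\dots,J$, split time into blocks

$$I^\ell_q=\{q2^\ell,\dots,(q+1)2^\ell-1\},\qquad q\in\mathbb Z.$$

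Set $x^j=x^0$ for $j<0$. The *anchor* of block $q$ is $w_q^0=x^q$ at level $0$. At a level $\ell\ge1$ it is $w_q^\ell=x^{U_q^\ell}$, where $U_q^\ell$ is uniform on $I^\ell_{q-2}$. For $\ell<J$, let $S_q^\ell$ be a list of $b2^\ell$ uniform indices from $\{1,\dots,n\}$. All these random choices are independent. Define

$$d_q^\ell=\frac1{b2^\ell}\sum_{i\in S^\ell_q}\left[\nabla f_i(w_q^\ell)-\nabla f_i\big(w^{\ell+1}_{\lfloor q/2\rfloor}\big)\right]\quad(\ell<J),\qquad d_q^J=\frac1n\sum_{i=1}^n\nabla f_i(w_q^J)\quad(q\ge1).\tag{6}$$

For $\ell\ge1$, the anchors in $d_q^\ell$ are known one block in advance. The sums in (6) can thus be accumulated a few terms at a time.

---

**Algorithm 1** Cascade Frank-Wolfe

**Parameters:** step sizes $\{\eta_k\}$, depth $J$, batch size $b$.

**Initialization:** $x^0\in\mathcal X$; $d_0^J=v$ for any vector $v$, for example $v=0$; $d_0^\ell=0$ for $\ell<J$.

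**For** $k=0,1,\dots,K-1$, with $q_\ell=\lfloor k/2^\ell\rfloor$:

1. Compute $d_k^0$ by (6) and set $g^k=\sum_{\ell=0}^Jd^\ell_{q_\ell}$.
2. Compute $s^k\in\arg\min_{s\in\mathcal X}\langle g^k,s\rangle$ and $x^{k+1}=x^k+\eta_k(s^k-x^k)$.
3. For $\ell=1,\dots,J-1$, evaluate the next $b$ terms of $d^\ell_{q_\ell+1}$.
4. Evaluate the next $\lceil n/M\rceil$ terms of $d^J_{q_J+1}$, if any remain.

---

An iteration makes one LMO call and at most $2bJ+\lceil n/M\rceil$ SFO calls. Each level stores three anchors and two sums, so the memory is $O(Jd)$. Put

$$G_0=\gamma_0+D\|v-\nabla f(x^0)\|_*,\qquad\Gamma=LD^2\left(1+\frac{\kappa J}b\right)+\Lambda D^2\sqrt{\frac{\kappa M}b}.$$

**Theorem 4.2.** *Let Assumptions 3.1–3.3 hold. Fix an integer $k_0\ge0$ and run Algorithm 1 with*

$$\eta_k=\frac4{16M+\max\{0,k-k_0\}}.$$

*Then, for every $K\ge k_0$,*

$$\mathbb E f(x^K)-f^*=O\left(G_0\exp\left(-\frac{k_0}{8M}\right)+\frac{\Gamma}{M+K-k_0}\right).$$

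The proof is in Section B.3. The constant-then-decreasing schedule follows Stich (2019) and Beznosikov et al. (2024). We give two choices of parameters, both with $k_0=\lceil K/2\rceil$.

**Corollary 4.3 (small batches).** *Take $b=1$ and let $M$ be the smallest power of two with $M\ge n/\log_2n$. Each iteration makes $O(\log n)$ SFO calls. Expected error $\varepsilon$ is reached with*

$$O\left(\frac n{\log n}\log\left(2+\frac{G_0}\varepsilon\right)+\frac{\kappa LD^2\log n+\Lambda D^2\sqrt{\kappa n/\log n}}\varepsilon\right)\ \text{ LMO calls, and}$$

$$O\left(n\log\left(2+\frac{G_0}\varepsilon\right)+\frac{\kappa LD^2\log^2n+\Lambda D^2\sqrt{\kappa n\log n}}\varepsilon\right)\ \text{ SFO calls.}$$

With convex components, $\Lambda=0$ and the factor $\sqrt n$ is gone. Under mean-square smoothness, the same run recovers the gradient complexity of Sarah Frank-Wolfe within a factor $\sqrt{\log n}$. It needs neither an initial pass over the data nor a table of $n$ gradients.

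**Corollary 4.4 (optimal LMO count).** *Let $\Lambda=0$ and $K\ge2$. Let $x^0$ be the LMO answer to the full gradient at any feasible point, and let $v=\nabla f(x^0)$. Let $M$ be the largest power of two with $M\le\max\{2,K/(16\ln K)\}$, and take $b=J$. Then*

$$\mathbb Ef(x^K)-f^*=O\left(\frac{\kappa LD^2}K\right),$$

*using $K+1$ LMO calls and $O(n\log K+K\log^2K)$ SFO calls.*

For Euclidean norms this is the rate of full-gradient FW, with no logarithmic loss. In high dimension, no method that outputs a convex combination of LMO answers has a better rate in LMO calls (Jaggi, 2013; Lan, 2013).

Neither choice of parameters depends on the norm, so the bounds hold for whichever norm is most favorable. For example, take logistic regression with features $a_i$ on the $\ell_1$-ball of radius $R$. The $\ell_1$ norm gives $\kappa LD^2=O(R^2\max_i\|a_i\|_\infty^2\log 2d)$. The Euclidean constant involves $\max_i\|a_i\|_2^2$, which can be $d$ times larger than $\max_i\|a_i\|_\infty^2$.

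### 4.2 Optimality among norm-free methods

A *norm-free method* is a randomized algorithm that receives $n$, $L$, $D$ and a complete description of $\mathcal X$, but not the norm. It may perform any computation, so LMO calls are free. In an SFO call it chooses $i$ and $x\in\mathcal X$, and receives $f_i(x)$ and the vector of partial derivatives of $f_i$ at $x$. It outputs a point $\hat x\in\mathcal X$.

This class contains classical FW, Sarah Frank-Wolfe and Algorithm 1. A change of coordinates turns any Euclidean norm into the standard one. Lower bounds for the class therefore also apply to affine-invariant methods on problems that are smooth in the standard norm.

**Theorem 4.5.** *For all $n\ge2$, $Q\ge1$ and $L,D>0$, there is a simplex $\mathcal X$ with the following property. For every norm-free method making at most $Q$ SFO calls, there are a Euclidean norm and functions $f_1,\dots,f_n$ such that:*

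1. *$\mathcal X$ has diameter at most $D$;*
2. *every $f_i$ is convex and $L$-smooth on the whole space;*
3. *the family is mean-square smooth with $\bar L=L/\sqrt n$;*
4. *the output satisfies*

$$\mathbb Ef(\hat x)-f^*\ge\frac{LD^2}{1024(Q+n)}.$$

**Corollary 4.6.** *To guarantee expected error $\varepsilon$ for all Euclidean norms, a norm-free method needs $\Omega(n+LD^2/\varepsilon)$ SFO calls with convex $L$-smooth components. It needs $\Omega(n+\sqrt n\bar LD^2/\varepsilon)$ SFO calls under mean-square smoothness.*

The proofs are in Section B.4. They combine the sparsity argument of Jaggi (2013) and Lan (2013) with the familiar device of assigning each step of progress to one hidden component (see Fang et al., 2018). A random tree hides the useful vertices from a method that knows $\mathcal X$.

Up to logarithms, Algorithm 1 is thus optimal among norm-free methods in both settings, and Sarah Frank-Wolfe is optimal in the second.

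The simplex in Theorem 4.5 has exponentially many vertices. There is therefore no conflict with the affine-invariant accelerated method of d'Aspremont et al. (2018), whose bound contains a regularity constant of the set. Appendix C shows that small dimension suffices against the usual FW-type methods.

### 4.3 Expectations and polytopes

First let $f=\mathbb E_\xi f_\xi$ with $\nabla f=\mathbb E_\xi\nabla f_\xi$, where every $f_\xi$ is convex and $L$-smooth on $\mathbb R^d$. Suppose that the noise at the solution,

$$\sigma^2=\mathbb E\|\nabla f_\xi(x^*)-\nabla f(x^*)\|_*^2,$$

is finite. In Algorithm 1, draw independent samples $\xi$ in place of indices. For $q\ge1$, let $d_q^J$ be the average of $M$ fresh gradients $\nabla f_\xi(w_q^J)$, evaluated one per iteration.

**Theorem 4.7.** *Let Assumptions 3.1 and 3.3 hold. Take $K\ge2$, $M$ as in Corollary 4.4, $b=1$ and $\eta_k=1/(4M)$. Each iteration uses $O(\log K)$ stochastic gradients, and*

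$$\mathbb Ef(x^K)-f^*=O\left(\frac{G_0}{K^2}+\frac{\kappa LD^2\log^2K}K+\sigma D\sqrt{\frac{\kappa\log K}K}\right).$$

The proof is in Section B.5. Under interpolation, $\sigma=0$ and $\tilde O(1/\varepsilon)$ samples suffice. Under related growth conditions, Xiao et al. (2020) obtained $O(\varepsilon^{-2})$ samples for stochastic FW and $O(\varepsilon^{-3/2})$ with sliding.

Now return to (1). Let $\mathcal X=\operatorname{conv}\mathcal A$ for a finite set $\mathcal A$, and suppose that the LMO returns elements of $\mathcal A$. Represent a point as $x=\sum_a\lambda_aa$, with a probability vector $\lambda$. Its pairwise gap is

$$\operatorname{pgap}(\lambda)=\max_{a:\lambda_a>0}\langle\nabla f(x),a\rangle-\min_{s\in\mathcal A}\langle\nabla f(x),s\rangle\ \ge\ \operatorname{gap}(x).$$

Assume that, for some $\mu>0$ and all $\lambda$,

$$f(x)-f^*\le\operatorname{pgap}(\lambda)^2/(2\mu).\tag{7}$$

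If $f$ is $\mu_0$-strongly convex in the standard Euclidean norm, then (7) holds with $\mu$ equal to $\mu_0$ times the squared pyramidal width of $\mathcal A$ (Lacoste-Julien and Jaggi, 2015). Put $\nu=\max\{1,LD^2/\mu\}$.

A *pairwise step* of size $\eta$ replaces line 2 of Algorithm 1. It computes $s^k$ as before, finds the atom $a^k$ in the support of $\lambda^k$ that maximizes $\langle g^k,a\rangle$, and moves weight $\eta$ from $a^k$ to $s^k$. The step is feasible whenever all weights are multiples of $\eta$. We ensure this by using powers of two as step sizes, as do Garber and Meshi (2016).

---

**Algorithm 2** Pairwise Cascade Frank-Wolfe

**Parameters:** $M$, the smallest power of two with $M\ge2\nu$; $b=\lceil\kappa J\rceil$; $N=2^{18}M$.

**Initialization:** $\lambda$ is the unit mass on the atom $x^0$ from Corollary 4.4.

**For** $r=0,1,\dots$:

1. Starting at $\lambda$, with $v$ the exact gradient there, run $N$ iterations of Algorithm 1 with pairwise steps of size $2^{-r-16}$.
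2. Choose $\lambda'$ uniformly from $\lambda^0,\dots,\lambda^{N-1}$ and compute $\operatorname{pgap}(\lambda')$ exactly.
3. If $\operatorname{pgap}(\lambda')\le2^{-r-1}LD^2$, set $\lambda=\lambda'$. Otherwise return to line 1 with fresh randomness.

---

**Theorem 4.8.** *Let Assumptions 3.1–3.3 hold with $\Lambda=0$, let (7) hold, and let $\varepsilon\le LD^2/2$. Algorithm 2 finds a point with $f(x)-f^*\le\varepsilon$ using, in expectation,*

$$O\left(\nu\log\frac{LD^2}\varepsilon\right)\text{ LMO calls and }\ O\left(\big(n+\kappa\nu\log^2(2\nu)\big)\log\frac{LD^2}\varepsilon\right)\text{ SFO calls.}$$

The proof is in Section B.6. This is the FW counterpart of the SVRG bound, in which $n$ and the condition number add. The stochastic pairwise method of Goldfarb et al. (2017) relies on growing batches instead. Unlike Algorithm 1, Algorithm 2 uses the constants $LD^2$, $\mu$ and $\kappa$.

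## 5 Conclusion and Future Works

For smooth convex components, stochastic Frank-Wolfe attains the rate of the full-gradient method with logarithmic batches. Up to logarithms, no norm-free method uses fewer gradients. The results are theoretical: we ran no experiments and did not optimize constants.

Three questions remain open. A factor $\log^2n$ separates the $1/\varepsilon$ terms of our upper and lower bounds. The lower bound with $\sqrt n$ is proved for the mean-square constant $\bar L$, and we do not know whether it holds with the larger constant $(\frac1n\sum_iL_i^2)^{1/2}$. Finally, we have not improved the known rates for non-convex $f$.

## A Technical Facts

**Lemma A.1.** *Every square-integrable random vector $Z$ satisfies $\mathbb E\|Z-\mathbb EZ\|_*^2\le4\,\mathbb E\|Z\|_*^2$.*

This follows from the triangle inequality and Jensen's inequality.

**Lemma A.2.** *If $\phi$ is convex and $L$-smooth on $\mathbb R^d$, then*

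$$\|\nabla\phi(x)-\nabla\phi(y)\|_*^2\le2L\big(\phi(x)-\phi(y)-\langle\nabla\phi(y),x-y\rangle\big).$$

**Proof.** The function $\psi=\phi-\langle\nabla\phi(y),\cdot\rangle$ is minimized at $y$. By smoothness,

$$\psi(y)\le\min_z\left\{\psi(x)+\langle\nabla\psi(x),z-x\rangle+\tfrac L2\|z-x\|^2\right\}=\psi(x)-\tfrac1{2L}\|\nabla\psi(x)\|_*^2.\qquad\square$$

## B Missing Proofs

Throughout, $C=LD^2$. Sections B.1 and B.2 treat the update (2) and pairwise steps together. For pairwise steps, $\gamma_k$ denotes $\operatorname{pgap}(\lambda^k)$, also in the definition of $G_0$.

### B.1 Proof of Lemma 4.1

Both updates have the form $x^{k+1}=x^k+\eta_k(s^k-a^k)$, where $a^k=x^k$ for (2). Let $(\bar s,\bar a)$ be a pair that the update would choose with the exact gradient. Then $\langle\nabla f(x^k),\bar s-\bar a\rangle=-\gamma_k$, and

$$\langle\nabla f(x^k),s^k-a^k\rangle\le\langle g^k,s^k-a^k\rangle+\frac{\delta_k}2\le\langle g^k,\bar s-\bar a\rangle+\frac{\delta_k}2\le-\gamma_k+\delta_k.$$

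Smoothness now gives (4). The second inequality in (5) holds because step $j$ has length at most $\eta_jD$.

For the first inequality in (5), write

$$B(x^t,x^u)=\big[f(x^t)-f(x^u)\big]+\langle\nabla f(x^u),x^u-x^t\rangle.$$

Since $\gamma_j\ge0$, inequality (4) bounds the bracket by $\sum_{j=u}^{t-1}\eta_j(\delta_j+\eta_jC/2)$. It remains to bound the last term by $\gamma_u\sum_{j=u}^{t-1}\eta_j$.

- For (2), we have $x^t=(1-\tau)x^u+\tau s$ with $s\in\mathcal X$ and $\tau=1-\prod_j(1-\eta_j)\le\sum_j\eta_j$. The last term is at most $\tau\gamma_u$.
- For pairwise steps, the positive and negative parts of $\lambda^u-\lambda^t$ have the same mass $\tau\le\sum_j\eta_j$. The positive part is supported in the support of $\lambda^u$. The last term is again at most $\tau\gamma_u$. $\square$

### B.2 The error of the estimator

Write $\bar\gamma_k=\mathbb E\gamma_k$ and $\bar\delta_k=\mathbb E\delta_k$. These are finite because $\mathcal X$ is compact.

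**Proposition B.1.** *Let $\eta_k\in(0,1]$ and $p_k>0$ be deterministic. Suppose that $\eta_j\le2\eta_k$ and $p_k\le2p_j$ whenever $0\le j\le k\le j+3M$. Then, for every $K$,*

$$\sum_{k<K}p_k\bar\delta_k\le\frac15\sum_{k<K}p_k\bar\gamma_k+5Mp_0G_0+3300\,\Gamma\sum_{k<K}p_k\eta_k,$$

*where all sums start at $k=0$.*

**Proof.** For $j<0$, put $\eta_j=\eta_0$, $p_j=p_0$, $\gamma_j=\gamma_0$ and $\delta_j=0$. The hypotheses and (5) remain valid for negative indices.

Fix $k\ge0$ and let $q_\ell=\lfloor k/2^\ell\rfloor$. Abbreviate $w^\ell=w^\ell_{q_\ell}$ and $S^\ell=S^\ell_{q_\ell}$. Since $w^0=x^k$ and $q_{\ell+1}=\lfloor q_\ell/2\rfloor$, telescoping gives

$$g^k-\nabla f(x^k)=\zeta_k+\mathbf 1_{\{k<M\}}\big(v-\nabla f(x^0)\big),\qquad\zeta_k=\sum_{\ell<J}\left[d_{q_\ell}^\ell-\nabla f(w^\ell)+\nabla f(w^{\ell+1})\right].$$

*Step 1: martingale structure.* The list $S^\ell$ first enters the estimator at time $q_\ell2^\ell$. These times are nonincreasing in $\ell$. The anchors $w^\ell$ and $w^{\ell+1}$ are iterates with index at most $q_\ell2^\ell$. Hence they do not depend on $S^0,\dots,S^\ell$.

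Condition on all randomness other than $S^0,\dots,S^{J-1}$. Then reveal the entries of $S^{J-1},S^{J-2},\dots,S^0$ one at a time, in this order. The centered summands of $\zeta_k$ form a martingale difference sequence. Assumption 3.3, Lemma A.1 and (3) give

$$\mathbb E\|\zeta_k\|_*^2\le\kappa\sum_{\ell<J}\frac4{b2^\ell}\,\mathbb E\left[2L\,B(w^\ell,w^{\ell+1})+\Lambda^2\|w^\ell-w^{\ell+1}\|^2\right].\tag{8}$$

*Step 2: one level.* Fix $\ell<J$. Write $w^{\ell+1}=x^u$ and $w^\ell=x^t$, where $u=U^{\ell+1}_{q_{\ell+1}}$, and $t=U^\ell_{q_\ell}$ if $\ell\ge1$ or $t=k$ if $\ell=0$. The index $u$ lies in $I^{\ell+1}_{q_{\ell+1}-2}$. This block ends before $I^\ell_{q_\ell-2}$ begins, so $u<t\le k$. It is also contained in the window

$$R_{k,\ell}=\{k-6\cdot2^\ell+1,\dots,k\},$$

which has $6\cdot2^\ell\le3M$ elements. Put

$$a_{k,\ell}=\frac1{|R_{k,\ell}|}\sum_{j\in R_{k,\ell}}(3\bar\gamma_j+\bar\delta_j),\qquad a_k=\frac1J\sum_{\ell<J}a_{k,\ell}.$$

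The choice of $u$ first affects the estimator at time $q_{\ell+1}2^{\ell+1}$. So $u$ is independent of the iterates in the block from which it is drawn. That block makes up one third of the window, and therefore

$$\mathbb E\gamma_u=\frac1{2^{\ell+1}}\sum_{j\in I^{\ell+1}_{q_{\ell+1}-2}}\bar\gamma_j\le\frac3{|R_{k,\ell}|}\sum_{j\in R_{k,\ell}}\bar\gamma_j.\tag{9}$$

All summands in (5) are nonnegative, and $\eta_j\le2\eta_k$ on the window. Extending the sums to the whole window gives, on every sample path,

$$B(x^t,x^u)\le2\eta_k\sum_{j\in R_{k,\ell}}(\gamma_u+\delta_j+\eta_kC),\qquad\|x^t-x^u\|\le12\cdot2^\ell\eta_kD.$$

Taking expectations and using (9), we obtain

$$\mathbb EB(w^\ell,w^{\ell+1})\le12\cdot2^\ell\eta_k(a_{k,\ell}+\eta_kC).$$

*Step 3: all levels.* Substitute these bounds in (8) and use $\sum_{\ell<J}2^\ell\le M$:

$$4D^2\,\mathbb E\|\zeta_k\|_*^2\le\frac{384\kappa JC\eta_k}b\,(a_k+\eta_kC)+\frac{2304\kappa\Lambda^2D^4M\eta_k^2}b.\tag{10}$$

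Take square roots. Apply $\sqrt{\alpha+\beta}\le\sqrt\alpha+\sqrt\beta$, and then $\sqrt{\alpha\beta}\le8\alpha+\beta/32$ with $\beta=a_k+\eta_kC$. By Jensen's inequality and the definition of $\Gamma$,

$$\bar\delta_k\le\frac{a_k}{32}+3072\,\Gamma\eta_k+2G_0\mathbf 1_{\{k<M\}}.\tag{11}$$

*Step 4: summation over time.* Let

$$E=\sum_{k<K}p_k\bar\delta_k,\qquad A=\sum_{k<K}p_k\bar\gamma_k,\qquad P=\sum_{k<K}p_k\eta_k.$$

For fixed $\ell$, an index $j$ belongs to at most $6\cdot2^\ell$ windows $R_{k,\ell}$. Each of these has $p_k\le2p_j$. Hence

$$\sum_{k<K}p_ka_k\le2\sum_{j=-3M}^{K-1}p_j(3\bar\gamma_j+\bar\delta_j)\le6A+2E+18Mp_0G_0.$$

Also $\sum_{k<M}p_k\le2Mp_0$. Multiplying (11) by $p_k$ and summing, we get

$$E\le\tfrac3{16}A+\tfrac1{16}E+\tfrac{73}{16}Mp_0G_0+3072\,\Gamma P.$$

Solving for $E$ proves the proposition. $\square$

### B.3 Proof of Theorem 4.2 and its corollaries

Let $h_k=\mathbb Ef(x^k)-f^*$. By convexity, $h_k\le\bar\gamma_k$. Applying this to half of the gap term in (4) gives

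$$h_{k+1}\le\left(1-\frac{\eta_k}2\right)h_k-\frac{\eta_k}2\bar\gamma_k+\eta_k\bar\delta_k+\frac{\eta_k^2C}2.$$

Define $W_0=1$, $W_{k+1}=W_k/(1-\eta_k/2)$ and $p_k=\eta_kW_{k+1}$. Multiply by $W_{k+1}$ and sum. In the notation of Step 4,

$$W_Kh_K+\tfrac12A\le h_0+E+\tfrac12CP.\tag{12}$$

We check the hypotheses of Proposition B.1. The step sizes are nonincreasing and at most $1/(4M)$. For $0\le j\le k\le j+3M$,

$$\frac{\eta_j}{\eta_k}\le\frac{19}{16},\qquad\frac{p_k}{p_j}\le\left(1-\frac1{8M}\right)^{-3M}\le\frac85.$$

Moreover, $p_0\le1/(3M)$, $h_0\le G_0$ and $C\le\Gamma$. Insert the proposition in (12) and drop the remaining nonnegative multiple of $A$:

$$h_K\le\frac{3G_0}{W_K}+3301\,\Gamma\,\frac P{W_K}.$$

The first $k_0$ step sizes equal $1/(4M)$, so $W_K\ge e^{k_0/(8M)}$.

To bound $P/W_K$, let $r_k=W_k^{-1}\sum_{j<k}p_j\eta_j$ and $\tau_k=4/\eta_k$. Then $r_0=0$, $\tau_{k+1}\le\tau_k+1$ and

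$$r_{k+1}=\left(1-\frac2{\tau_k}\right)r_k+\frac{16}{\tau_k^2}.$$

If $r_k\le16/\tau_k$, then $r_{k+1}\le16(\tau_k-1)/\tau_k^2\le16/\tau_{k+1}$. By induction, $P/W_K\le16/(16M+K-k_0)$. This proves the theorem. $\square$

**Corollary 4.3.** With $k_0=\lceil K/2\rceil$, the theorem gives error $\varepsilon$ after

$$K=O\big(M\log(2+G_0/\varepsilon)+\Gamma/\varepsilon\big)$$

iterations. Substitute $M=\Theta(n/\log n)$ and $J=O(\log n)$. Each iteration costs $2J+\lceil n/M\rceil=O(\log n)$ SFO calls. $\square$

**Corollary 4.4.** Let $x^0$ minimize $\langle\nabla f(x),\cdot\rangle$ over $\mathcal X$. For every $s\in\mathcal X$,

$$\langle\nabla f(x^0),x^0-s\rangle\le\langle\nabla f(x^0)-\nabla f(x),x^0-s\rangle\le C.$$

So $G_0\le C$. Also $\Gamma\le2\kappa C$ and $e^{-k_0/(8M)}\le\max\{e^{-K/32},1/K\}$, which gives the error bound. Since $M\ge K/(32\ln K)$, the number of SFO calls is at most $2n+K(2J^2+1+n/M)=O(n\log K+K\log^2K)$. $\square$

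### B.4 Proof of Theorem 4.5 and Corollary 4.6

Rescaling the norm changes $L$ and $D$ while preserving $LD^2$, so we may assume $D=2$. We construct a random instance and bound the average error of an arbitrary deterministic method. Averaging over a method's internal randomness then yields a fixed instance as in the theorem.

*The instance.* Put

$$T=\lceil16Q/n\rceil+4,\qquad\rho=\frac1{2(T+1)},\qquad m=8(T+1)(Q+1).$$

Let $\mathcal X$ be the probability simplex whose coordinates are indexed by the words $\omega\in\{1,\dots,m\}^T$. Draw a uniform word $\theta$ and uniform indices $\iota_1,\dots,\iota_T\in\{1,\dots,n\}$, all independent. Define the linear functionals

$$z_t(x)=\sum_{\omega:\ \omega_1=\theta_1,\dots,\omega_t=\theta_t}x_\omega\quad(0\le t\le T),\qquad y_t=z_{t-1}-z_t\quad(1\le t\le T).$$

The norm and the components are

$$\|x\|^2=\|x\|_2^2+\sum_{t=1}^Ty_t(x)^2,\qquad f_i(x)=\frac L2\sum_{t:\ \iota_t=i}\big(y_t(x)-\rho\big)_+^2.$$

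At a vertex of $\mathcal X$, the vector $(y_1,\dots,y_T)$ is zero or a standard basis vector. Thus the diameter is at most $2$. Each $f_i$ is convex.

The functional $\sum_tc_ty_t$ has dual norm at most $\|c\|_2$. Therefore

$$\|\nabla f_i(x)-\nabla f_i(x')\|_*^2\le L^2\sum_{t:\ \iota_t=i}y_t(x-x')^2.$$

The right side is at most $L^2\|x-x'\|^2$, and so is its sum over $i$. This proves claims 1–3. Finally,

$$f(x)=\frac L{2n}\sum_{t=1}^T\big(y_t(x)-\rho\big)_+^2,$$

and $f^*=0$ is attained at the vertex indexed by $\theta$.

*An auxiliary oracle.* This oracle keeps a counter $r$, initially $0$. On a query $(i,x)$, it first increases $r$ by one if $r<T$ and $i=\iota_{r+1}$. It then returns the value and the gradient of the part of $f_i$ with $t\le r$. We run the method against this oracle.

Let the history consist of the past queries, answers and counter values, together with $\theta_t$ and $\iota_t$ for $t\le r$. The answers do not involve the later letters of $\theta$. So, given the history and $r<T$, the letter $\theta_{r+1}$ is uniform.

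Call a query point or the output $x$ *deep* if, when it is submitted, $r<T$ and $z_{r+1}(x)>\rho$. The conditional expectation of $z_{r+1}(x)$ is at most $1/m$. By Markov's inequality and a union bound, a deep point occurs with probability at most $(Q+1)/(m\rho)=1/4$.

If a query is not deep, then $y_t(x)\le z_{r+1}(x)\le\rho$ for all $t\ge r+2$. These terms have zero value and zero gradient. The term $t=r+1$ belongs to $f_i$ only if $i=\iota_{r+1}$, and in that case the oracle includes it. So the auxiliary answer equals the true one. If no point is deep, the auxiliary and true runs coincide.

*The counter grows slowly.* Let $R$ be its final value. Phase $t$ consists of the queries submitted while $r=t-1$. Call it *short* if it is completed within $n/2$ queries.

At the start of phase $t$, the index $\iota_t$ is uniform given the history. Until this index is queried, the answers do not depend on it. Hence the phase is short with conditional probability at most $1/2$. At most $R+1$ phases start, and at most $2Q/n$ completed phases are not short. Thus

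$$\mathbb ER\le\frac{2Q}n+\frac{\mathbb ER+1}2,\qquad\text{so}\qquad\mathbb ER\le\frac{4Q}n+1\le\frac T4.$$

By Markov's inequality, $\Pr(R=T)\le1/4$.

*Conclusion.* With probability at least $1/2$, no point is deep and $R<T$. On this event $z_T(\hat x)\le z_{R+1}(\hat x)\le\rho$, and hence

$$\sum_{t=1}^T\big(y_t(\hat x)-\rho\big)_+\ge1-(T+1)\rho=\frac12.$$

By the Cauchy–Schwarz inequality, $f(\hat x)\ge L/(8nT)$. Since $nT\le16(Q+n)$ and $D=2$, this is at least $LD^2/(512(Q+n))$. As $f\ge0$, claim 4 follows. $\square$

**Corollary 4.6.** Take $\mathcal X=[-1,1]$ with the norm $D|x|/2$. Let $f_i(x)=3\varepsilon ns\,x\,\mathbf 1_{\{i=\iota\}}$, where the index $\iota$ and the sign $s$ are uniform and independent. These functions are linear, so they belong to both classes.

A method with $Q\le n/2$ calls misses $\iota$ with probability at least $1/2$. Its output is then independent of $s$. Since $f(x)-f^*=3\varepsilon(1+sx)$, its expected error is at least $3\varepsilon/2$. So a successful method has $Q>n/2$.

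Theorem 4.5 now gives $3Q>Q+n\ge LD^2/(1024\varepsilon)$. For the mean-square class, apply the theorem with $L=\sqrt n\bar L$. $\square$

### B.5 Proof of Theorem 4.7

By Lemma A.2, inequality (3) holds with $\Lambda=0$ and with an expectation in place of the average. The only change in the proof of Proposition B.1 is that, for $k\ge M$, the vector $\zeta_k$ also contains $d^J_{q_J}-\nabla f(w^J)$. Its $M$ samples first enter the estimator at time $q_JM$. We reveal them before $S^{J-1}$, which preserves the martingale structure.

Let $Z=\nabla f_\xi(w)-\nabla f_\xi(x^*)$ for $w\in\mathcal X$. Then

$$\nabla f_\xi(w)-\nabla f(w)=\big[\nabla f_\xi(x^*)-\nabla f(x^*)\big]+[Z-\mathbb EZ].$$

The optimality of $x^*$ gives $B(w,x^*)\le f(w)-f^*\le\operatorname{gap}(w)$. By Lemmas A.1 and A.2,

$$\mathbb E\|\nabla f_\xi(w)-\nabla f(w)\|_*^2\le2\sigma^2+16L\operatorname{gap}(w).$$

Inequality (9) with $\ell=J-1$ gives $\mathbb E\operatorname{gap}(w^J)\le a_{k,J-1}\le Ja_k$. Since $\eta_k=\eta=1/(4M)$, the right side of (10) increases by at most

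$$\frac{4\kappa D^2}M\left(2\sigma^2+16LJa_k\right)=128\kappa\sigma^2D^2M\eta^2+256\kappa JC\eta\,a_k.$$

Hence (10) holds with $2\kappa$ in place of $\kappa$ and $\sigma/D$ in place of $\Lambda$. The rest of Sections B.2 and B.3 applies unchanged, with $k_0=K$. We obtain

$$h_K=O\left(G_0e^{-K/(8M)}+\frac{\kappa JC+\sigma D\sqrt{\kappa M}}M\right).$$

Finally, $e^{-K/(8M)}\le\max\{e^{-K/16},K^{-2}\}$, $J=O(\log K)$ and $1/M\le32\ln K/K$. $\square$

### B.6 Proof of Theorem 4.8

Let $\Delta_r=2^{-r}C$. At the start of stage $r$, we have $\operatorname{pgap}(\lambda)\le\Delta_r$, and all weights are multiples of $\eta=2^{-r-16}$. For $r=0$, this follows from the proof of Corollary 4.4, because the two gaps agree for a unit mass. The acceptance test and the halving of $\eta$ preserve both properties. In particular, every pairwise step is feasible.

Condition on the start of one attempt in stage $r$. Then $G_0\le\Delta_r$ and $\Gamma\le2C$. By (7), $h_0\le\Delta_r^2/(2\mu)$. Sum (4) over $k<N$ and apply Proposition B.1 with $p_k=\eta$:

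$$\frac45\,\eta\sum_{k<N}\bar\gamma_k\le h_0+5M\eta G_0+3301\,\Gamma N\eta^2.$$

Divide by $\frac45\eta N$. Since $\eta=2^{-16}\Delta_r/C$, $N=2^{18}M$ and $M\ge2C/\mu$,

$$\mathbb E\operatorname{pgap}(\lambda')\le\frac54\left(\frac1{16}+\frac5{2^{18}}+\frac{6602}{2^{16}}\right)\Delta_r\le\frac{\Delta_r}4.$$

By Markov's inequality, the attempt is accepted with probability at least $1/2$. So a stage takes at most two attempts in expectation.

An attempt makes $N+1=O(\nu)$ LMO calls. It makes at most

$$2n+N\big(2bJ+\lceil n/M\rceil\big)=O\big(n+\kappa\nu\log^2(2\nu)\big)$$

SFO calls. After $\lceil\log_2(C/\varepsilon)\rceil$ stages, $f(x)-f^*\le\operatorname{pgap}(\lambda)\le\varepsilon$. $\square$

## C Additional Comments

The tree in Section B.4 is needed only because a norm-free method may choose any vertex of $\mathcal X$. Consider the narrower class of methods with two properties:

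- their LMO queries are linear combinations of observed gradients;
- their query points and output are convex combinations of the starting point and the LMO answers.

For this class, dimension $T+1=O(1+Q/n)$ and the standard Euclidean norm suffice. Take the simplex in $\mathbb R^{T+1}$, the starting point $e_1$, and

$$f_i(x)=\frac L2\sum_{t\le T:\ \iota_t=i}x_t^2.$$

Let the LMO return the minimizing vertex of smallest index. Define the counter $r$ as before. By induction, the observed gradients lie in the span of $e_1,\dots,e_r$, and the LMO answers lie in $\{e_1,\dots,e_{r+1}\}$.

The same counting argument gives $\Pr(R<T)\ge3/4$. On this event $\hat x_{T+1}=0$, so $f(\hat x)\ge L/(2nT)$, while $f^*=f(e_{T+1})=0$. The expected error is again $\Omega(LD^2/(Q+n))$.
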